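\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mn}{{\mathcal M}_{0,n}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Eu}{{\mathrm{Eu}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Graphical scattering equations]{Euler characteristics and the number
of solutions \\ of graphical scattering equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Betti, Borovik, Finkel, Sturmfels and Zacovic
on the number of solutions of the scattering equations of a graph on the
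moduli space $\mn$. We give the correct number for a class of graphs that
includes all joins of two graphs with at least two vertices each, and we
prove the conjectured formula for graphs with a spanning $2$-tree.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A graph $G$ with $n$ vertices defines a linear system of logarithmic
$1$-forms $\sum s_{ij}\, d\log(x_i-x_j)$ on the moduli space $\mn$ of
$n$-pointed rational curves, the sum being taken over the edges of $G$. The
zeros of such a form are the solutions of the scattering equations of $G$,
and their number $\mu(G)$ for a general form is called the maximum
likelihood degree of $G$. For the complete graph these are the equations of
Cachazo, He and Yuan, cf., \cite{CHY}. They have $(n-3)!$ solutions, which
up to sign is the Euler characteristic of $\mn$. One would like to have a
formula of the same kind for other graphs.

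Betti, Borovik, Finkel, Sturmfels and Zacovic conjectured such a formula in
\cite[Conj.\ 7.1]{BBFSZ} for the graphs that they call copious, and they
proved it when one vertex is adjacent to all the others. Yang showed in
\cite{Yang} that the conjectured number is the signed Euler characteristic
$\eps(G)$ of the partial compactification of $\mn$ in which non-adjacent
points may coincide. He reproved the known case with a theorem of Huh
\cite{Huh}, and noted that the conjecture holds whenever this partial
compactification is very affine.

We shall see that the conjecture is false. For the graph obtained from
$K_{3,5}$ by putting a triangle on three vertices of the larger side it
predicts $7$ solutions, and there are $5$. There are also counterexamples of
arbitrarily high connectivity, and counterexamples in which the prediction
is too large by an exponential factor. The reason is that the variety which
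governs the equations, the closure of $\mn$ in a certain torus, can be
singular and can contain extra boundary strata. We stratify it, identify its
singularities with those of matrices of rank at most one, and weight each
stratum with the Euler obstruction. Rodriguez and Wang used the Euler
obstruction in this way in \cite{RW} to find the maximum likelihood degrees
of matrices of rank two.

The outcome is an exact formula for $\eps(G)-\mu(G)$, Theorem \ref{main}. It
applies to the graphs obtained from a graph with a spanning $2$-tree by
joining an arbitrary graph to an independent set of its vertices, and it
leads to a complete answer for joins. On the way we find that the
conjectured formula is correct for all connected and locally connected
graphs, hence for almost all graphs. We do not obtain a formula that is
valid for every graph. Numerical values are tabulated at the end.

\section{The Euler characteristic of a graph}\label{setup}
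We work over $\CC$ and write $e(X)$ for the Euler characteristic of a
constructible set $X$. Graphs have no loops or multiple edges, and a set of
vertices is called independent if no two of them are adjacent. The join
$G_1*G_2$ is the disjoint union of $G_1$ and $G_2$ together with all edges
between the two.

Let $G$ be a graph with vertex set $V$ of cardinality $n\geq 3$ and edge set
$E$. We put
$$
\K_G=\Bigl\{ s\in \CC^E : \sum_{j:\, ij\in E} s_{ij}=0
\text{ for all } i\in V \Bigr\}.
$$
For $s\in \K_G$ the form $\omega_s=\sum_{ij\in E}s_{ij}\, d\log(x_i-x_j)$
descends to $\mn$. We let $\mu(G)$ be the number of non-degenerate zeros of
$\omega_s$ on $\mn$ for general $s$. Whenever we calculate $\mu(G)$ it will
turn out that a general $\omega_s$ has no other zeros.

Suppose that $G$ is not bipartite. Let $\M_G$ be the space of configurations
$(x_i)\in(\PP^1)^V$ with $x_i\neq x_j$ for $ij\in E$, modulo ${\rm PGL}_2$.
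It has one stratum for each partition $\pi$ of $V$ into independent sets.
Such a partition has $|\pi|\geq 3$ blocks and the stratum is
$\M_{0,|\pi|}$. The Euler characteristic of $\M_G$ is therefore
\begin{equation}\label{eG}
e(G)=\sum_{\pi}(-1)^{|\pi|-3}\,(|\pi|-3)! ,
\end{equation}
which is half the derivative at $2$ of the chromatic polynomial. We set
$$
\eps(G)=(-1)^{n-3}e(G).
$$
The conjecture, which we quote in the form given to it in
\cite[Conj.\ 3.31]{Yang} and the discussion there, says that
\begin{equation}\label{conj}
\mu(G)=\eps(G)
\end{equation}
for copious graphs. Being copious is a non-degeneracy condition on the
scattering correspondence $\{(x,s)\in \mn\times \K_G: \omega_s(x)=0\}$. It
should have the expected dimension and dominate both factors, and no
$s_{ij}$ should vanish on it. We check these properties for our
counterexamples in Proposition \ref{copious}.

To count zeros we pass to a torus. Orient each edge, let $(\CC^*)^V$ act on
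$(\CC^*)^E$ by $(t\cdot p)_{ij}=t_it_jp_{ij}$, and let $T_G$ be the quotient
torus. Its character group is $\K_G\cap\ZZ^E$, so $\K_G$ is its space of
invariant $1$-forms. If we lift the points $x_i$ to vectors $v_i\in\CC^2$
and put
$$
p_{ij}=\det(v_i,v_j),
$$
we obtain a morphism $f\colon \mn\to T_G$, and $\omega_s$ is the pull back
of the invariant form $s$. The same formula defines $f$ on every stratum of
$\M_G$. We denote the closure of $f(\mn)$ by $Y_G$.

For an irreducible variety $Y$ let $\Eu_Y$ be MacPherson's local Euler
obstruction, see \cite{Mac}. It is a constructible function, it equals $1$
at smooth points, and it is unchanged by passing to an open subset or by
taking the product with a smooth variety. We write
$$
e(Y,\Eu)=\sum_{m\in\ZZ} m\cdot e(\{y\in Y:\Eu_Y(y)=m\}).
$$

\begin{proposition}\label{count}
Suppose that $f$ is injective on $\mn$ and maps it into the smooth locus of
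$Y_G$. Then all zeros of a general $\omega_s$ on $\mn$ are non-degenerate,
and
$$
\mu(G)=(-1)^{n-3}\, e(Y_G,\Eu).
$$
\end{proposition}
\begin{proof}
We use the following form of the theorem of Franecki and Kapranov
\cite{FK}, cf., \cite{RW}. If $Y$ is an irreducible closed subvariety of a
torus $T$, then a general invariant $1$-form has $(-1)^{\dim Y}e(Y,\Eu)$
zeros on the smooth locus of $Y$, all non-degenerate.

These zeros form a general fibre of the map from the conormal bundle of the
smooth locus to the space of invariant forms. The conormal bundle is
irreducible of dimension $\dim T$, so the zeros of a general form lie in any
prescribed dense open subset of $Y$. By Zariski's main theorem $f$
identifies $\mn$ with such a subset of $Y_G$.
\end{proof}

We need the Euler obstruction of only one singularity. Let $D_{k,l}$ be the
irreducible variety of $k\times l$ matrices of rank at most one. It is
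smooth away from the zero matrix. The following value is well known.

\begin{lemma}\label{cone}
The Euler obstruction of $D_{k,l}$ at $0$ is $\min(k,l)$.
\end{lemma}
\begin{proof}
At the vertex of the cone over a smooth projective variety the Euler
obstruction is the Euler characteristic of the complement of a general
hyperplane section, see \cite{BLS}. Here the variety is
$\PP^{k-1}\times\PP^{l-1}$, say with $k\leq l$, and the section is given by
a bilinear form of rank $k$. Its complement is a bundle of affine spaces
over $\PP^{k-1}$.
\end{proof}

For lower bounds we use the soft limit argument of \cite{CHY}.

\begin{lemma}\label{soft}
Let $G$ be connected and let $G'$ be obtained by joining a new vertex to a
set $N$ of $k\geq 3$ vertices of $G$. If $G$ is bipartite assume that $N$
lies on one side. Then $\mu(G')\geq (k-2)\,\mu(G)$.
\end{lemma}
\begin{proof}
Take a general $s\in \K_G$ and a general $\sigma\in\CC^N$ with
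$\sum\sigma_i=0$. Consider the map $\CC^E\to\CC^V$ that sums over the edges
at each vertex. It is surjective if $G$ is not bipartite, and otherwise its
image consists of the vectors with equal sums on the two sides. So there is
a $\tau\in\CC^E$ that maps to $-\sigma$, and $(s+u\tau,u\sigma)\in \K_{G'}$
for all $u\in\CC$.

Let $y$ be the new point. After dividing the equation for $y$ by $u$ we get
a system that reduces for $u=0$ to
$$
\omega_s(x)=0,\qquad \sum_{i\in N}\frac{\sigma_i\,dy}{y-x_i}=0.
$$
For each of the $\mu(G)$ non-degenerate zeros $x$ of $\omega_s$ the second
equation defines a general divisor of degree $k-2$ on $\PP^1$. It consists
of distinct points different from all $x_i$. At the resulting solutions the
Jacobian matrix is block triangular and invertible. They therefore persist
for small $u\neq 0$, and then for all nearby points of $\K_{G'}$.
\end{proof}

\section{Graphs with a spanning $2$-tree}\label{twotree}
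A graph $H$ with at least three vertices has a \emph{spanning $2$-tree} if
its vertices can be ordered so that the first two are adjacent and every
later one is adjacent to both ends of an edge between earlier vertices. Such
a graph is connected and contains a triangle.

For a connected graph $H$ let $R_H$ be the space of systems of vectors
$v_i\in\CC^2$ with $p_{ij}\neq0$ for all edges $ij$, modulo ${\rm SL}_2$.
Given an edge $ij$, each orbit has a unique representative with $v_i=(1,0)$
and $v_j=(0,p_{ij})$. This identifies $R_H$ with the complement of a
hypersurface in an affine space.

\begin{proposition}\label{embedding}
If $H$ has a spanning $2$-tree, then the $p_{ij}$ define a closed embedding
$R_H\to(\CC^*)^{E(H)}$. The variety $Y_H$ is smooth, the map
$f\colon\M_H\to Y_H$ is bijective, and $\mu(H)=\eps(H)$.
\end{proposition}
\begin{proof}
Normalize the vectors at the first two vertices as above. By Cramer's rule
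\begin{equation}\label{cramer}
p_{ij}\,v_k=p_{kj}\,v_i+p_{ik}\,v_j
\end{equation}
and induction along the ordering, the entries of every $v_k$ are Laurent
polynomials in the $p_{ij}$ with $ij\in E(H)$. So the map on coordinate
rings is surjective, which is the first assertion.

The image of $R_H$ is stable under $(\CC^*)^{V(H)}$, its orbits are the
points of $\M_H$, and the configurations of distinct points are dense in it.
Hence it is the inverse image of $Y_H$. The quotient of a torus by a
subtorus is a trivial bundle, so $R_H$ is the product of $Y_H$ and a torus.
Thus $Y_H$ is smooth and $e(Y_H)=e(H)$. Now apply Proposition \ref{count}.
\end{proof}

A graph is locally connected if the neighbours of each vertex span a
connected subgraph.

\begin{corollary}
Formula \eqref{conj} holds for every connected and locally connected graph
with at least three vertices.
\end{corollary}
\begin{proof}
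Start with an edge and continue an ordering of the required kind as long as
possible. Let $S$ be the set of vertices reached. If $S$ is not everything,
some $i\in S$ has a neighbour outside $S$. It also has one inside $S$, so it
has adjacent neighbours $j\in S$ and $k\notin S$. Then $k$ can be added, a
contradiction.
\end{proof}

The hypothesis is satisfied if any three vertices have a common neighbour.
The proportion of graphs on $n$ vertices for which this fails is at most
$\binom{n}{3}(7/8)^{n-3}$.

\section{The complete bipartite graphs}\label{bipartite}
The correction to \eqref{conj} will be expressed in the numbers
$\mu(K_{a,m})$, so we calculate these first. For $a,m\geq 2$ put
$$
F_{a,m}=\{\eta\in D_{a-1,m-1}: \text{no entry of $\eta$ equals $-1$}\}.
$$
We denote the Stirling numbers of the second kind by $S(a,i)$ and set
\begin{equation}\label{kappa}
\kappa(a,m)=1-2^{a-1}+\sum_{i=3}^{a}(-1)^{i-3}(i-3)!\,S(a,i)
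\bigl((2-i)^m-(2-i)\bigr).
\end{equation}

\begin{proposition}\label{Kam}
For $a,m\geq2$ we have $e(F_{a,m})=\kappa(a,m)+1$ and
$$
\mu(K_{a,m})=(-1)^{a+m-3}\bigl(\kappa(a,m)+\min(a,m)-1\bigr).
$$
\end{proposition}
\begin{proof}
The torus of $K_{a,m}$ consists of the $a\times m$ matrices with non-zero
entries, modulo scaling of rows and columns. Make the first row and column
equal to $1$ and write the other entries as $1+\eta_{ij}$. The rank of the
matrix is then $1+{\rm rank}\,\eta$.

A matrix of rank two can be written as $(\det(v_i,w_j))$, uniquely up to a
change of basis in $\CC^2$ and a compensating scalar, and both the $v_i$ and
the $w_j$ span $\CC^2$. So the points of $F_{a,m}\setminus\{0\}$ correspond
bijectively to the configurations for $K_{a,m}$, modulo ${\rm PGL}_2$, in
which each side occupies at least two points. It follows that
$Y_{K_{a,m}}=F_{a,m}$ and that Proposition \ref{count} applies.

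We stratify $F_{a,m}\setminus\{0\}$ by the coincidences among the first $a$
points. There are $S(a,i)$ strata on which they occupy $i$ points. For
$i\geq3$ the stratum maps to $\M_{0,i}$. The fibre is the space of
non-constant $m$-tuples in $\PP^1$ minus $i$ points, which has Euler
characteristic $(2-i)^m-(2-i)$. For $i=2$ the stratum is the space of
non-constant $m$-tuples in $\CC^*$ modulo $\CC^*$, which has Euler
characteristic $-1$. Since $S(a,2)=2^{a-1}-1$ we get
$e(F_{a,m}\setminus\{0\})=\kappa(a,m)$. By Lemma \ref{cone} the origin has
Euler obstruction $\min(a,m)-1$.
\end{proof}

In particular $\kappa(2,m)=-1$ and $\kappa(3,m)=(-1)^m-2$. Together with
Lemma \ref{soft} and the symmetry in $a$ and $m$ this gives
\begin{equation}\label{small}
\mu(K_{a,2})=0,\qquad \mu(K_{a,3})=1,\qquad
\mu(K_{a,m})\geq (a-2)^{m-3}\qquad (a,m\geq3).
\end{equation}

\section{The stratification of $Y_G$}\label{strata}
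In this section $H$ is a graph with a spanning $2$-tree, $A$ is an
independent set of $a\geq2$ vertices of $H$, and $B$ is any graph with
$b\geq1$ vertices and $c$ connected components. We let $G$ be the disjoint
union of $H$ and $B$ together with all edges between $A$ and $B$.

Forgetting $B$ gives a map $Y_G\to Y_H$. Let $Z\subset Y_H$ be the closed
subset where all points of $A$ coincide. By Proposition \ref{embedding} it
corresponds, stratum by stratum, to $\M_{H/A}$, where $H/A$ is the graph
obtained by identifying the vertices of $A$ and merging parallel edges.
Hence
\begin{equation}\label{eZ}
e(Z)=e(H/A).
\end{equation}

It is easier to calculate before dividing by the scalings at the vertices of
$H$. Fix a vertex $0\in A$ and put $A'=A\setminus\{0\}$. We use the scalings
at the vertices $k$ of $B$ to make $p_{0k}=1$. This leaves the torus
$$
T'=(\CC^*)^{E(H)}\times T'',\qquad
T''=(\CC^*)^{A'\times V(B)}\times(\CC^*)^{E(B)}.
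$$
Let $R'\subset R_G$ be defined by the equations $p_{0k}=1$, and let $Y'$ be
the closure of its image in $T'$. Then $Y'$ is the inverse image of $Y_G$,
and by Proposition \ref{embedding} it lies in $R_H\times T''$.

Since $H$ is connected and not bipartite, both $T'\to T_G$ and
$(\CC^*)^{E(H)}\to T_H$ are principal bundles for the torus
$(\CC^*)^{V(H)}/\{\pm1\}$. So $Y'\to R_H$ is the pull back of $Y_G\to Y_H$.
The two maps have the same fibres, with the same values of the Euler
obstruction on them. We write $Z'\subset R_H$ for the inverse image of $Z$.

\begin{lemma}\label{open}
Over $Y_H\setminus Z$ the variety $Y_G$ is smooth. The map $f$ is a
bijection onto this part of $Y_G$ from the part of $\M_G$ where the points
of $A$ do not all coincide.
\end{lemma}
\begin{proof}
The complement of $Z'$ is covered by the affine open sets
$W_\alpha=\{p_{0\alpha}\neq0\}$ with $\alpha\in A'$. Over $W_\alpha$ formula
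\eqref{cramer}, applied to $0$, $\alpha$ and $k$, expresses $v_k$ for
$k\in V(B)$ by regular functions on $W_\alpha\times T''$. So the part of
$R'$ over $W_\alpha$ is embedded in $W_\alpha\times T''$ as a closed
subvariety, and therefore equals the part of $Y'$ over $W_\alpha$. It is
smooth, being open in an affine space. Dividing by the scalings gives the
result.
\end{proof}

Let $P\subset\CC^{E(B)}$ be the linear space of vectors
$(y_l-y_k)_{kl\in E(B)}$ with $y\in\CC^{V(B)}$, and let $P^\circ\subset P$
be the subset where no coordinate vanishes. If $B$ has no edges then
$P^\circ$ is a point. Otherwise $\CC^*$ acts freely on it and
$e(P^\circ)=0$.

\begin{lemma}\label{closed}
The fibre of $Y_G$ over a point of $Z$ is isomorphic to
$F_{a,c+1}\times P^\circ$. On this fibre the Euler obstruction of $Y_G$
equals $\min(a-1,c+1)$ along $\{0\}\times P^\circ$ and $1$ elsewhere.
\end{lemma}
\begin{proof}
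Choose a neighbour $j$ of $0$ in $H$ and normalize $v_0=(1,0)$ and
$v_j=(0,p_{0j})$. Let $U\subset R_H$ be the open set on which we can write
$$
v_\alpha=t_\alpha\,(1,\xi_\alpha),\qquad t_\alpha\neq0,\qquad
\text{for all }\alpha\in A'.
$$
Then $U$ is open in an affine space that has the $\xi_\alpha$ among its
coordinates, and it contains $Z'$ as the locus $\xi=0$.

For $k\in V(B)$ the condition $p_{0k}=1$ means that $v_k=(-y_k,1)$ for some
$y_k\in\CC$, and then
$$
p_{\alpha k}=t_\alpha\,(1+\xi_\alpha y_k),\qquad p_{kl}=y_l-y_k .
$$
On $U\times T''$ we use the coordinates
$\eta_{\alpha k}=p_{\alpha k}/t_\alpha-1$ and $q=(p_{kl})_{kl\in E(B)}$.
They are subject only to $\eta_{\alpha k}\neq-1$ and $p_{kl}\neq0$. We view
$\xi$ and $\eta_k=(\eta_{\alpha k})_\alpha$ as column vectors of length
$a-1$. The image of $R'$ in $U\times T''$ is the set of points for which
there is a $y$ with
\begin{equation}\label{image}
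\eta_k=y_k\,\xi\quad(k\in V(B)),\qquad q=(y_l-y_k)_{kl\in E(B)}.
\end{equation}

Choose vertices $k_1,\dots,k_c$, one in each component of $B$. To give $y$
is the same as to give $y_{k_1},\dots,y_{k_c}$ and $q\in P$. For $k$ in the
component of $k_i$ we have $y_k=y_{k_i}+\ell_k(q)$ with a linear form
$\ell_k$ on $P$. Consider the closed subset $N\subset U\times T''$ defined
by
$$
q\in P,\qquad \eta_k=\eta_{k_i}+\ell_k(q)\,\xi,\qquad
{\rm rank}\,(\xi,\eta_{k_1},\dots,\eta_{k_c})\leq1 .
$$
After eliminating the other $\eta_k$ we see that $N$ is an open subset of
the product of $D_{a-1,c+1}$ with an affine space. In particular it is
irreducible. It contains the set \eqref{image} and agrees with it where
$\xi\neq0$. Hence $N$ is the part of $Y'$ over $U$.

Putting $\xi=0$ we find the fibre $F_{a,c+1}\times P^\circ$. On it the
matrix $(\xi,\eta_{k_1},\dots,\eta_{k_c})$ vanishes exactly along
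$\{0\}\times P^\circ$, so the Euler obstruction is given by Lemma
\ref{cone}.
\end{proof}

\section{The number of solutions}\label{number}
For $a\geq2$ and $b\geq1$ we define
$$
d(a,b)=\begin{cases}
\mu(K_{a,b+1}) & \text{if } b\leq a-2,\\
\mu(K_{a,b+1})-(-1)^{a+b} & \text{if } b\geq a-1.
\end{cases}
$$
Proposition \ref{Kam} gives these numbers in closed form. Some values are
listed in Table \ref{tab1}.

\begin{theorem}\label{main}
Let $H$ be a graph with a spanning $2$-tree and $A$ an independent set of
$a\geq2$ of its vertices. Let $G$ be obtained from $H$ by adding a graph $B$
with $b\geq1$ vertices and all edges between $A$ and $B$. If $B$ has an
edge, then $\mu(G)=\eps(G)$. If $B$ has no edges, then
$$
\mu(G)=\eps(G)-d(a,b)\,\eps(H/A).
$$
\end{theorem}
\begin{proof}
Let $n$ be the number of vertices of $G$. By Lemma \ref{open} we can apply
Proposition \ref{count}. Let $e_0$ be the Euler characteristic of the part
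of $\M_G$ where the points of $A$ do not all coincide. Lemmas \ref{open} and
\ref{closed}, together with \eqref{eZ} and Proposition \ref{Kam}, give
$$
e(Y_G,\Eu)=e_0+e(H/A)\,e(P^\circ)\,
\bigl(\kappa(a,c+1)+\min(a-1,c+1)\bigr).
$$
The remaining part of $\M_G$ maps to $\M_{H/A}$. If we put the common point
of $A$ at infinity we see that the fibres are $\CC^c\times P^\circ$. Hence
$$
e(G)=e_0+e(H/A)\,e(P^\circ).
$$
If $B$ has an edge then $e(P^\circ)=0$ and the two expressions agree.

If $B$ has no edges then $c=b$ and $e(P^\circ)=1$. By Proposition \ref{Kam}
we have $\kappa(a,b+1)=(-1)^{a+b}\mu(K_{a,b+1})-\min(a-1,b)$. The number
$\min(a-1,b+1)-\min(a-1,b)-1$ is $0$ for $b\leq a-2$ and $-1$ for
$b\geq a-1$. Therefore
$$
e(Y_G,\Eu)-e(G)=(-1)^{a+b}\,d(a,b)\,e(H/A).
$$
We multiply by $(-1)^{n-3}$ and use that $H/A$ has $n-a-b+1$ vertices.
\end{proof}

\begin{lemma}\label{dpos}
Let $a\geq3$. Then $d(a,b)=0$ if $b=1$, or if $a=3$ and $b$ is odd. In all
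other cases $d(a,b)>0$.
\end{lemma}
\begin{proof}
We use \eqref{small}. It gives $d(a,1)=0$, and $d(3,b)=1+(-1)^b$ for
$b\geq2$. For $a\geq4$ it gives $d(a,2)=1$, and $d(a,b)\geq 2^{b-2}-1$ for
$b\geq3$.
\end{proof}

\begin{corollary}\label{joins}
Let $G=G_1*G_2$, where $G_1$ and $G_2$ have at least two vertices each.
\begin{enumerate}
\item If neither has an edge, $\mu(G)$ is given by Proposition \ref{Kam}.
\item If one of them consists of $a$ isolated vertices, and the other of
$b\geq1$ isolated vertices and a connected graph $C$ with at least one edge,
then $\mu(G)=\eps(G)-d(a,b)\,\eps(K_1*C)$.
\item In all other cases $\mu(G)=\eps(G)$.
\end{enumerate}
\end{corollary}
\begin{proof}
If both graphs have an edge, list the ends of an edge of $G_1$, then the
vertices of $G_2$, and then the rest of $G_1$. This shows that $G$ has a
spanning $2$-tree.

Now suppose that $G_1=A$ has no edges and let $C$ be a component of $G_2$
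that has one. List the ends of an edge of $C$, then $A$, and then the other
vertices of $C$, each adjacent to an earlier vertex of $C$. This shows that
$H=A*C$ has a spanning $2$-tree. If $C=G_2$ we use Proposition
\ref{embedding}. Otherwise we use Theorem \ref{main}, with $B$ the rest of
$G_2$ and $H/A=K_1*C$.
\end{proof}

\section{The counterexamples}\label{examples}
For $a,r\geq2$ and $b\geq1$ let $G(a,b,r)$ be the graph of case (2) of
Corollary \ref{joins} with $C=K_r$. It is $K_{a,b+r}$ with a complete graph
added on $r$ of the $b+r$ vertices, and it has $n=a+b+r$ vertices. If the
points of $A$ occupy $i$ positions, then together with $K_r$ they define a
point of $\M_{0,r+i}$, and each point of $B$ moves in $\PP^1$ minus $i$
points. Since $\eps(K_{r+1})=(r-2)!$ we obtain
\begin{equation}\label{family}
\begin{split}
\eps(G(a,b,r))&=\sum_{i=1}^a(-1)^{a-i}\,S(a,i)\,(r+i-3)!\,(i-2)^b,\\
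\mu(G(a,b,r))&=\eps(G(a,b,r))-(r-2)!\;d(a,b).
\end{split}
\end{equation}

\begin{proposition}\label{copious}
For $a,r\geq3$ the graph $G=G(a,b,r)$ is copious. More precisely, $\K_G$ has
dimension $|E|-n$ and $\mu(G)>0$. The scattering correspondence is a vector
bundle of rank $|E|-2n+3$ over $\mn$, it maps dominantly and generically
finitely to $\K_G$, and no $s_{ij}$ with $ij\in E$ vanishes identically on
it.
\end{proposition}
\begin{proof}
As $G$ is connected and not bipartite, the $n$ equations for $\K_G$ are
independent. We saw in the proof of Proposition \ref{count} that $f$ embeds
$\mn$ in $T_G$. So at every point $x$ the condition $\omega_s(x)=0$ has rank
$n-3$ on $\K_G$. The correspondence is thus a vector bundle of the stated
rank, and it is irreducible of dimension $|E|-n$.

We can build $G$ from $K_3$, for which $\mu=1$, by successively adding
vertices of degree at least three: first the rest of $K_r$, then $A$, then
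$B$. Lemma \ref{soft} gives $\mu(G)>0$, so the map to $\K_G$ is dominant,
and it is generically finite because the dimensions agree.

Finally, every edge lies on a $4$-cycle, and the vector with entries
$1,-1,1,-1$ along a $4$-cycle belongs to $\K_G$. So no $s_{ij}$ vanishes
identically on $\K_G$, nor, by dominance, on the correspondence.
\end{proof}

With Lemma \ref{dpos} and \eqref{family} this proves the following.

\begin{theorem}\label{false}
Let $a,r\geq3$ and $b\geq2$, with $b$ even if $a=3$. Then $G(a,b,r)$ is a
copious graph with $0<\mu<\eps$. In particular \eqref{conj} fails for the
graph $G(3,2,3)$ on eight vertices, which has $\mu=5$ and $\eps=7$.
\end{theorem}

For $a\geq5$ the graph $G(a,2,a-2)$ has $2a$ vertices and contains
$K_{a,a}$. So there are counterexamples that are $n/2$-connected. For these
the difference $\eps-\mu$ is $(a-4)!$.

\begin{remark}
Glue $k$ copies of $G(3,2,3)$ along the triangle $K_3$, and put the three
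points of the triangle at $0$, $1$ and $\infty$. Then $\M_G$ is the product
of the spaces of the copies. So is $\K_G$, because the $s_{ij}$ on the
triangle are determined by the others. The scattering equations split
accordingly. By Proposition \ref{copious} the solutions for each copy move
through a dense subset of $\M_{0,8}$ as $s$ varies, so for general $s$ no
two points from different copies coincide. Thus this graph on $5k+3$
vertices has $\mu=5^k$ and $\eps=7^k$.
\end{remark}

Table \ref{tab2} lists some values for $r=3$. The formulas can be tested in
three ways.

First, for $a=3$ the equation of a vertex $k$ of $B$ has exactly one
solution $x_k$. If $A=\{1,2,3\}$, substituting it replaces the three terms
of $\omega_s$ that involve $k$ by
$$
-s_{1k}\,d\log(x_2-x_3)-s_{2k}\,d\log(x_1-x_3)-s_{3k}\,d\log(x_1-x_2).
$$
This is linear in $s$, so the reduced equations depend on $B$ only through
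the sums $\sum_k s_{\alpha k}$. Hence $\mu(G(3,b,3))$ does not depend on
$b\geq1$, whereas $\eps(G(3,b,3))=6+(-1)^b$. This agrees with
\eqref{family}, and it shows the failure of \eqref{conj} without any use of
Euler obstructions.

Second, for $r=2$ the coefficient of the edge $K_2$ vanishes on $\K_G$, so
$G(a,b,2)$ has the same equations as $K_{a,b+2}$. For $(a,b)=(4,2)$,
$(4,3)$, $(5,3)$ and $(5,4)$ formula \eqref{family} gives
$$
11-1=10,\qquad 37-11=26,\qquad 217-26=191,\qquad 1035-192=843,
$$
and these are the values of $\mu(K_{4,4})$, $\mu(K_{4,5})$, $\mu(K_{5,5})$
and $\mu(K_{5,6})$ given by Proposition \ref{Kam}.

Third, these four numbers and $\mu(K_{6,6})=6776$ coincide with the maximum
likelihood degrees of matrices of rank two and size $3\times3$, $3\times4$,
$4\times4$, $4\times5$ and $5\times5$, found numerically in \cite{HRS}; see
also \cite{RW}.

\begin{table}[htbp]\caption{The numbers $d(a,b)$.}\label{tab1}
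$
\begin{array}{|c||r|r|r|r|r|}
\hline
a\backslash b & 1 & 2 & 3 & 4 & 5\\
\hline\hline
3 & 0 & 2 & 0 & 2 & 0\\
4 & 0 & 1 & 11 & 25 & 59\\
5 & 0 & 1 & 26 & 192 & 842\\
6 & 0 & 1 & 58 & 843 & 6777\\
\hline
\end{array}
$
\end{table}

\begin{table}[htbp]\caption{The conjectured number $\eps$ and the actual
number $\mu$ of solutions for $G(a,b,3)$.}\label{tab2}
$
\begin{array}{|c|r|r||c|r|r||c|r|r|}
\hline
(a,b) & \eps & \mu & (a,b) & \eps & \mu & (a,b) & \eps & \mu\\
\hline\hline
(3,1) & 5 & 5 & (4,1) & 13 & 13 & (5,1) & 29 & 29\\
(3,2) & 7 & 5 & (4,2) & 59 & 58 & (5,2) & 271 & 270\\
(3,3) & 5 & 5 & (4,3) & 157 & 146 & (5,3) & 1469 & 1443\\
(3,4) & 7 & 5 & (4,4) & 347 & 322 & (5,4) & 6031 & 5839\\
\hline
\end{array}
$
\end{table}

\begin{thebibliography}{99}

\bibitem{BBFSZ} B.\ Betti, V.\ Borovik, B.\ Finkel, B.\ Sturmfels,
B.\ Zacovic: \emph{Graphical scattering equations.} Preprint, 2025.

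\bibitem{BLS} J.-P.\ Brasselet, L\^e D.\ T., J.\ Seade: \emph{Euler
obstruction and indices of vector fields.} Topology \textbf{39} (2000),
1193--1208.

\bibitem{CHY} F.\ Cachazo, S.\ He, E.\ Y.\ Yuan: \emph{Scattering equations
and Kawai-Lewellen-Tye orthogonality.} Phys.\ Rev.\ D \textbf{90} (2014),
065001.

\bibitem{FK} J.\ Franecki, M.\ Kapranov: \emph{The Gauss map and a
noncompact Riemann-Roch formula for constructible sheaves on semiabelian
varieties.} Duke Math.\ J.\ \textbf{104} (2000), 171--180.

\bibitem{HRS} J.\ Hauenstein, J.\ I.\ Rodriguez, B.\ Sturmfels:
\emph{Maximum likelihood for matrices with rank constraints.} J.\ Algebr.\
Stat.\ \textbf{5} (2014), 18--38.

\bibitem{Huh} J.\ Huh: \emph{The maximum likelihood degree of a very affine
variety.} Compos.\ Math.\ \textbf{149} (2013), 1245--1266.

\bibitem{Mac} R.\ MacPherson: \emph{Chern classes for singular algebraic
varieties.} Ann.\ of Math.\ \textbf{100} (1974), 423--432.

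\bibitem{RW} J.\ I.\ Rodriguez, B.\ Wang: \emph{The maximum likelihood
degree of mixtures of independence models.} SIAM J.\ Appl.\ Algebra Geom.\
\textbf{1} (2017), 484--506.

\bibitem{Yang} A.\ X.\ Yang: \emph{Deletion--contraction properties of
graphically stable spaces.} Preprint, arXiv:2608.11487.

\end{thebibliography}

\end{document}
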